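\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{algorithm,algpseudocode}
\floatname{algorithm}{Pseudocode}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Da}{\mathscr{D}_\alpha}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\setu}{\mathfrak{u}}
\newcommand{\setv}{\mathfrak{v}}
\newcommand{\bsbeta}{{\boldsymbol{\beta}}}
\newcommand{\bsnu}{{\boldsymbol{\nu}}}
\newcommand{\bsell}{{\boldsymbol{\ell}}}
\newcommand{\bszero}{{\boldsymbol{0}}}
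\newcommand{\bse}{{\boldsymbol{e}}}
\newcommand{\bst}{{\boldsymbol{t}}}
\newcommand{\bsu}{{\boldsymbol{u}}}
\newcommand{\bsx}{{\boldsymbol{x}}}
\newcommand{\bsy}{{\boldsymbol{y}}}

\title{A short proof of the higher order QMC error bound\\
for interlaced polynomial lattice rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Dick, Kuo, Le Gia, Nuyens and
Schwab on quasi-Monte Carlo integration for parametric operator equations.
If the derivatives of an $s$-variate integrand obey factorial bounds
governed by a $p$-summable sequence, $0<p\le1$, then an interlaced
polynomial lattice rule of order $\alpha=\lfloor 1/p\rfloor+1$ with $N$
points, constructed component by component, has error $\calO(N^{-1/p})$
uniformly in $s$. Our proof regards the integrand as a function of the
$\alpha s$ variables before interlacing, where only mixed first derivatives
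are needed. It rests on the mean value theorem and on counting in linear
subspaces, and uses no Walsh functions, dual nets or SPOD weights. It also
lowers the construction cost from
$\calO(\alpha s N\log N+\alpha^2s^2N)$ to $\calO(\alpha s N\log N)$
operations.
\end{abstract}

\section{Introduction}

When the coefficients of a partial differential equation are random fields,
the expected value of an output is an integral over a very large number of
parameters. Each value of the integrand requires a numerical solution of the
equation. One therefore looks for quadrature rules which converge quickly,
with constants that do not grow with the number of parameters, and which are
cheap to construct. \emph{Quasi-Monte Carlo} (QMC) rules meeting these
demands were obtained in \cite{KSS12}, with convergence of order up to one,
and by Dick, Kuo, Le Gia, Nuyens and Schwab \cite{DKLNS}, with higher order
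convergence. The purpose of this paper is to simplify the proof of the main
theorem of \cite{DKLNS}.

To be specific, consider an operator equation $A(\bsy)u(\bsy)=f$ with
$A(\bsy)=A_0+\sum_{j\ge1}y_jA_j$. If the sum is cut off after $s$ terms,
then a linear functional of the solution is an integrand $F$ with
\[
  |\partial^\bsnu F|\,\le\, c\,|\bsnu|!\,\prod_{j=1}^s\beta_j^{\nu_j}\;,
\]
where $\beta_j$ measures the size of $A_j$. Suppose that
$\sum_j\beta_j^p<\infty$ for some $p\in(0,1]$. According to
\cite[Theorem~3.1]{DKLNS}, a \emph{component-by-component} (CBC) algorithm
then finds an \emph{interlaced polynomial lattice rule} of order
$\alpha=\lfloor1/p\rfloor+1$ with error $\calO(N^{-1/p})$, uniformly in $s$,
in $\calO(\alpha sN\log N+\alpha^2s^2N)$ operations. For $p=1$ it is assumed
there that $\sum_j\beta_j$ is small.

The proof in \cite{DKLNS} represents $F$ by Bernoulli polynomials in a
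weighted Sobolev space, applies the bounds of \cite{D09} on Walsh
coefficients, and compares two digit metrics on the interlaced dual net. It
then carries out the CBC construction for ``smoothness-driven product and
order dependent'' (SPOD) weights. Yoshiki \cite{Y17} and Suzuki and Yoshiki
\cite{SY16} later gave other derivations of bounds on Walsh coefficients,
with better constants. Pan \cite{Pan25} removed the smallness condition by
improving the final summation, while keeping the error bound of \cite{DKLNS}
as an input. To our knowledge, all proofs so far pass through the decay of
the Walsh coefficients of smooth functions.

We avoid this step. Digit interlacing writes each coordinate as a
\emph{sum} of $\alpha$ terms, each of which is determined to within
$b^{-\alpha\ell}$ by $\ell$ digits in base $b$. One derivative in each of
these terms therefore gives order $\alpha$, by the mean value theorem. We
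split the integrand into step functions accordingly. The rule integrates
such a step function exactly unless a certain linear map over $\Z_b$ loses
rank. The loss is measured by a nonnegative \emph{integer} whose average
over the next component of the generating vector is easy to bound, and a
weighted sum of these integers serves as the search criterion. In $\alpha s$
dimensions the weights are of the ordinary ``product and order dependent''
(POD) form. Moreover, step functions of more than $\log_bN$ variables may be
left out of the search, which removes the term $\alpha^2s^2N$ from the cost.

Several ingredients are known. The splitting into step functions is the
multiresolution decomposition used by Owen \cite{O97} for scrambled nets.
The closest earlier work is that of Dick \cite{D11}, corrected in
\cite{D26} and applied to polynomial lattice rules in \cite{GD15}. There the
same decomposition is taken before interlacing, and its terms are bounded in
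$L_2$, through Walsh expansions and finite differences, to estimate the
variance of a randomized rule. Lemma~\ref{lem:size} below is a sup-norm
counterpart of that bound. Haar coefficients are bounded by mixed first
derivatives for general product measures in \cite{DP20}, with convergence of
order up to one, and ranks of generating matrices are related to the gain
coefficients of scrambled nets in \cite{PO23}. Averaging the $p$th power of
a CBC criterion is a standard device, see \cite{K03}, as are the use of the
fast Fourier transform \cite{NC06} and the recursion for POD weights
\cite{KSS11}. Repeating each $\beta_j$ $\alpha$ times already occurs in the
final summation of \cite{DKLNS}. Our own final summation is the Gamma
integral argument given in a remark in \cite{Pan25}, together with the
estimate of \cite[Lemma~3]{HN03}. What we add is the direct route from the
mean value theorem to a deterministic error bound, and the truncated integer
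criterion. We prove all that we use, apart from textbook facts such as the
cyclicity of the multiplicative group of a finite field and the cost of the
fast Fourier transform.

The paper is organized in three further sections. In \S\ref{sec:pre} we fix
the integrands and the quadrature rules. In \S\ref{sec:qmc} we state the
main result and prove it. In \S\ref{sec:pde} we return to parametric
operator equations.

\section{Problem formulation}\label{sec:pre}

We write $\{a:a'\}:=\{a,a+1,\ldots,a'\}$, and $|\bsnu|$ for the sum of the
entries of a multi-index $\bsnu$. Throughout, $b$ is a prime, $m,s\ge1$ and
$\alpha\ge2$ are integers, and
\[
  N\,:=\,b^m\;,\qquad d\,:=\,\alpha s\;.
\]
The digits $\xi_a(x)$ of $x\in[0,1)$ are those of the expansion
$x=\sum_{a\ge1}\xi_a(x)\,b^{-a}$ which does not end in an infinite string of
digits $b-1$. We identify digits with elements of the field $\Z_b$.

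\subsection{Smooth integrands}

Given nonnegative numbers $\bsbeta=(\beta_j)_{j\ge1}$ and $c>0$, we consider
functions $F:[0,1]^s\to\R$ whose partial derivatives satisfy
\begin{equation}\label{eq:F}
  |(\partial^\bsnu F)(\bsy)|\,\le\,c\,|\bsnu|!\,\prod_{j=1}^s\beta_j^{\nu_j}
  \qquad\mbox{for all }\bsnu\in\{0:\alpha\}^s\mbox{ and }\bsy\in[0,1]^s\;.
\end{equation}
Such a function is Lipschitz continuous. We wish to approximate
$I_s(F):=\int_{[0,1]^s}F(\bsy)\rd\bsy$.

\subsection{Interlaced polynomial lattice rules}

Fix an irreducible $P\in\Z_b[X]$ of degree $m$. The polynomials of degree
less than $m$, multiplied modulo $P$, form a field $\F$ with $N$ elements.
We put $\F^*:=\F\setminus\{0\}$ and $\deg 0:=-\infty$. For $z\in\F$ expand
$z/P=\sum_{a\ge1}\tau_a(z)X^{-a}$ as a formal Laurent series, and let
$v(z):=\sum_{a=1}^m\tau_a(z)\,b^{-a}\in[0,1)$. The digits of $v(z)$ are
$\Z_b$-linear functions of $z$. For $z\ne0$ the series starts with the power
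$X^{\deg z-m}$. Hence, for $z\in\F$ and $\ell\in\{0:m\}$,
\begin{equation}\label{eq:deg}
  \mbox{the first $\ell$ digits of $v(z)$ vanish}
  \quad\Longleftrightarrow\quad \deg z<m-\ell\;.
\end{equation}

For $k=\alpha(j-1)+h$ with $j\in\{1:s\}$ and $h\in\{1:\alpha\}$, define
\[
  \phi_k(x)\,:=\,\sum_{a\ge1}\xi_a(x)\,b^{-h-\alpha(a-1)}\;,
  \qquad x\in[0,1)\;.
\]
Let $\sigma:\R^d\to\R^s$ add up consecutive blocks of $\alpha$ coordinates,
so that the $j$th coordinate of $\sigma(\bst)$ is
$t_{\alpha(j-1)+1}+\cdots+t_{\alpha j}$. The \emph{digit interlacing
function} of \cite{D08} is
\[
  \Da(\bsx)\,:=\,\sigma\big(\phi_1(x_1),\ldots,\phi_d(x_d)\big)\;,
  \qquad\bsx\in[0,1)^d\;.
\]

\begin{definition}[Interlaced polynomial lattice rule, \cite{G15,GD15}]
A \emph{generating vector} $(q_1,\ldots,q_d)\in(\F^*)^d$ determines the
polynomial lattice points \cite{N92}
\[
  \bsx_n\,:=\,\big(v(nq_1),\ldots,v(nq_d)\big)\in[0,1)^d\;,\qquad n\in\F\;,
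\]
and the \emph{interlaced polynomial lattice rule of order $\alpha$}
\[
  Q_{N,s}(F)\,:=\,\frac1N\sum_{n\in\F}F(\Da(\bsx_n))\;.
\]
\end{definition}

As is customary for fast CBC algorithms, we count arithmetic operations and
regard $P$ and a generator $\zeta$ of the cyclic group $\F^*$, which depend
only on $b$ and $m$, as given. If $P$ is chosen primitive, we may take
$\zeta=X$ and list its powers in $\calO(mN)$ operations in $\Z_b$.

\section{Higher order QMC error analysis}\label{sec:qmc}

\begin{theorem}[Main result]\label{thm:main}
Suppose that $\sum_{j\ge1}\beta_j^p<\infty$ for some $p\in(0,1]$, and let
$\alpha:=\lfloor1/p\rfloor+1$. For every $s\ge1$ and $N=b^m$, a fast CBC
algorithm constructs, in $\calO(\alpha sN\log N)$ operations, an interlaced
polynomial lattice rule of order $\alpha$ with $N$ points such that every
$F$ satisfying \eqref{eq:F} has
\[
  |I_s(F)-Q_{N,s}(F)|\,\le\,c\,C\,N^{-1/p}\;.
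\]
The constant $C$ is finite and independent of $s$ and $N$. It is given by
\begin{equation}\label{eq:C}
  C^p\,:=\,\int_0^\infty e^{-t}\prod_{j\ge1}\big(1+\rho\,\beta_j^p\,t\big)^\alpha\rd t\;,
  \qquad \rho\,:=\,\frac{b}{1-b^{1-\alpha p}}\;.
\end{equation}
\end{theorem}

This contains \cite[Theorem~3.1]{DKLNS}, with a smaller cost and, as in
\cite{Pan25}, without a smallness condition for $p=1$. Since
$\bsnu!\le|\bsnu|!$, it also contains \cite[Theorem~3.2]{DKLNS}, which gives
the cost $\calO(\alpha sN\log N)$ when $|\bsnu|!$ is replaced by $\bsnu!$ in
\eqref{eq:F}. Our search criterion differs from the one in \cite{DKLNS}, so
the generating vector may differ too.

We decompose the integrand in \S\ref{sec:dec}, deduce the error bound in
\S\ref{sec:cbc}, and verify the cost in \S\ref{sec:alg}.

\subsection{A decomposition of the integrand}\label{sec:dec}

Let $g:=F\circ\Da$, and write $Q(\psi):=N^{-1}\sum_{n\in\F}\psi(\bsx_n)$ for
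a function $\psi$ on $[0,1)^d$. Thus $Q_{N,s}(F)=Q(g)$.

For $x\in[0,1)$ and $\ell\ge0$, let $J_\ell(x)$ be the interval of all
numbers in $[0,1)$ which have the same first $\ell$ digits as $x$. For a
univariate function $\psi$, let $(E_\ell\psi)(x)$ be the mean of $\psi$ over
$J_\ell(x)$. Put $\Delta_0:=E_0$ and $\Delta_\ell:=E_\ell-E_{\ell-1}$ for
$\ell\ge1$. For $\bsell\in\N_0^d$, with support
$\setv(\bsell):=\{k:\ell_k>0\}$, define
\[
  g_\bsell\,:=\,(\Delta_{\ell_1}\otimes\cdots\otimes\Delta_{\ell_d})\,g\;,
\]
where the $k$th factor acts on $x_k$. By construction, $g_\bsell$ depends on
$x_k$ only through its first $\ell_k$ digits, and it has mean zero in $x_k$
whenever $\ell_k\ge1$. We measure its size by the weight
\begin{equation}\label{eq:w}
  w_\bsell\,:=\,|\setv(\bsell)|!\prod_{k\in\setv(\bsell)}\gamma_k\,b^{-\alpha(\ell_k-1)}\;,
  \qquad\mbox{where}\quad\gamma_k\,:=\,\beta_{\lceil k/\alpha\rceil}\;.
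\end{equation}

\begin{lemma}[Decomposition]\label{lem:size}
If $F$ satisfies \eqref{eq:F}, then $|g_\bsell|\le c\,w_\bsell$ everywhere
for all $\bsell\in\N_0^d$, and
\begin{equation}\label{eq:split}
  |I_s(F)-Q_{N,s}(F)|\,\le\,\sum_{\bsell\ne\bszero}|Q(g_\bsell)|\;.
\end{equation}
\end{lemma}

\begin{proof}
The numbers $\sup\phi_k$ add up to $1$ in each block. Hence
$H:=F\circ\sigma$ is defined on the box $\prod_k[0,\sup\phi_k]$, and
$g(\bsx)=H(\phi_1(x_1),\ldots,\phi_d(x_d))$. Let $\setv:=\setv(\bsell)$.
Differentiating $H$ once in each variable from $\setv$ gives
$(\partial^\bsnu F)\circ\sigma$, where $\nu_j\le\alpha$ is the number of
elements of $\setv$ in the $j$th block. By \eqref{eq:F}, this derivative is
bounded by $c\,|\setv|!\prod_{k\in\setv}\gamma_k$.

Fix $\bsx$. Take independent uniform random numbers $u_k\in J_{\ell_k}(x_k)$
for $k\in\{1:d\}$ and $u_k'\in J_{\ell_k-1}(x_k)$ for $k\in\setv$. Then
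$g_\bsell(\bsx)$ is the expected value of the mixed difference
\[
  \sum_{\setu\subseteq\setv}(-1)^{|\setu|}\,
  g\big(\bsu'_\setu,\bsu_{\{1:d\}\setminus\setu}\big)\;.
\]
The mean value theorem, applied to $H$ once in each variable from $\setv$,
bounds the absolute value of this difference by
\[
  c\,|\setv|!\prod_{k\in\setv}\gamma_k\,|\phi_k(u_k)-\phi_k(u_k')|\;.
\]
Now $u_k$ and $u_k'$ share their first $\ell_k-1$ digits, and $\phi_k$ moves
all later digits to positions beyond $\alpha(\ell_k-1)$. Therefore
$|\phi_k(u_k)-\phi_k(u_k')|\le b^{-\alpha(\ell_k-1)}$, which gives
$|g_\bsell|\le c\,w_\bsell$.

The sum $\sum_{\bsell\in\{0:L\}^d}g_\bsell(\bsx)$ telescopes to the mean of
$g$ over $\prod_kJ_L(x_k)$. On this cube each coordinate of $\Da$ varies by
at most $b^{-\alpha L}$. As $F$ is continuous, the sum tends to $g(\bsx)$
when $L\to\infty$, for every $\bsx$. Finally, the digits of a uniformly
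distributed point are independent and uniform, and $\Da$ only rearranges
them. So $g_\bszero=\int_{[0,1)^d}g=I_s(F)$, and \eqref{eq:split} follows.
\end{proof}

\subsection{Component-by-component construction}\label{sec:cbc}

We group the multi-indices by their last nonzero entry. For $k\in\{1:d\}$
let
\[
  \Lambda_k\,:=\,\big\{\bsell\in\{0:m\}^d\,:\,
  \ell_k\ge1,\ \ \ell_i=0\mbox{ for }i>k,\ \ |\setv(\bsell)|\le m\big\}\;,
\]
and let $\Lambda_\infty$ consist of all other nonzero $\bsell\in\N_0^d$.
Every $\bsell\in\Lambda_\infty$ has an entry larger than $m$ or more than
$m$ nonzero entries, so that $b^{|\bsell|}>N$.

For $\ell\in\{0:m\}$ and $z\in\F$, put $\chi_\ell(z):=b^\ell$ if
$\deg z<m-\ell$, and $\chi_\ell(z):=0$ otherwise. In particular $\chi_0=1$.
For $\bsell\in\Lambda_k$ define
\begin{equation}\label{eq:r}
  r_\bsell\,:=\,\frac1N\sum_{n\in\F}\big(\chi_{\ell_k}(nq_k)-1\big)
  \prod_{i<k}\chi_{\ell_i}(nq_i)\;,
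\end{equation}
a number which depends only on the components $q_1,\ldots,q_k$.

\begin{lemma}[Loss of rank]\label{lem:rank}
Let $k\in\{1:d\}$ and $\bsell\in\Lambda_k$.
\begin{enumerate}
\item[\rm(a)] The number $r_\bsell$ is a nonnegative integer, and
$Q(g_\bsell)=0$ if $r_\bsell=0$.
\item[\rm(b)] For fixed $q_1,\ldots,q_{k-1}$, the average of $r_\bsell$ over
$q_k\in\F^*$ is at most $b^{|\bsell|}/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\pi:\F\to\Z_b^{|\bsell|}$ send $n$ to the list of the first
$\ell_i$ digits of $v(nq_i)$ for $i=1,\ldots,k$, and let $\pi'$ be the same
map with $i=k$ omitted. Both maps are $\Z_b$-linear. If $V$ and $V'$ are
their images, then $V$ is a subspace of
$\widetilde V:=V'\times\Z_b^{\ell_k}$. By \eqref{eq:deg},
\[
  r_\bsell\,=\,\frac{b^{|\bsell|}\,|\ker\pi|}{N}
  -\frac{b^{|\bsell|-\ell_k}\,|\ker\pi'|}{N}
  \,=\,\frac{b^{|\bsell|}}{|V|}-\frac{b^{|\bsell|}}{|\widetilde V|}\;.
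\]
The last two quotients are indices of subspaces of $\Z_b^{|\bsell|}$. Thus
$r_\bsell$ is a nonnegative integer, and it vanishes only if
$V=\widetilde V$. Regard $g_\bsell$ as a function of the $|\bsell|$ digits
on which it depends. Since $\pi$ takes each of its values equally often,
$Q(g_\bsell)$ is the mean of $g_\bsell$ over $V$. If
$V=V'\times\Z_b^{\ell_k}$, this mean is zero, because $g_\bsell$ has mean
zero in $x_k$.

(b) For $n\ne0$ the product $nq_k$ runs through $\F^*$ as $q_k$ does, so the
average of $\chi_{\ell_k}(nq_k)$ is
$b^{\ell_k}(b^{m-\ell_k}-1)/(b^m-1)\le1$. Hence the terms with $n\ne0$ in
\eqref{eq:r} have nonpositive averages. The term with $n=0$ contributes at
most $b^{|\bsell|}/N$.
\end{proof}

The CBC construction is now as follows: for $k=1,\ldots,d$ in turn, keep
$q_1,\ldots,q_{k-1}$ fixed and choose $q_k\in\F^*$ to minimize
\begin{equation}\label{eq:theta}
  \theta_k\,:=\,\sum_{\bsell\in\Lambda_k}w_\bsell\,r_\bsell\;.
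\end{equation}

\begin{proof}[Proof of the error bound in Theorem~\ref{thm:main}]
We always have $|Q(g_\bsell)|\le c\,w_\bsell$ by Lemma~\ref{lem:size}. For
$\bsell\in\Lambda_k$, Lemma~\ref{lem:rank}(a) then gives
$|Q(g_\bsell)|\le c\,w_\bsell\,r_\bsell$. We insert this in \eqref{eq:split}
and use the inequality $(\sum_ia_i)^p\le\sum_ia_i^p$ for $a_i\ge0$:
\begin{equation}\label{eq:err}
  |I_s(F)-Q_{N,s}(F)|^p\,\le\,c^p\bigg(\sum_{k=1}^d\theta_k^p
  +\sum_{\bsell\in\Lambda_\infty}w_\bsell^p\bigg)\;.
\end{equation}
As $r_\bsell$ is a nonnegative integer, $r_\bsell^p\le r_\bsell$. So
$\theta_k^p\le\sum_{\bsell\in\Lambda_k}w_\bsell^p\,r_\bsell$ for every
candidate $q_k$. The minimum of $\theta_k^p$ is at most its average, and
Lemma~\ref{lem:rank}(b) shows that the chosen $q_k$ satisfies
\[
  \theta_k^p\,\le\,\frac1N\sum_{\bsell\in\Lambda_k}w_\bsell^p\,b^{|\bsell|}\;.
\]
For $\bsell\in\Lambda_\infty$ we have
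$w_\bsell^p\le w_\bsell^p\,b^{|\bsell|}/N$. The bracket in \eqref{eq:err} is
therefore at most $N^{-1}\sum_\bsell w_\bsell^p\,b^{|\bsell|}$, with the sum
taken over $\N_0^d$.

Since $\alpha p>1$, we have
$\sum_{\ell\ge1}b^{\ell-\alpha p(\ell-1)}=\rho$. Summing first over the
$\bsell$ with a given support $\setv$, and then using
$(|\setv|!)^p\le|\setv|!=\int_0^\infty e^{-t}\,t^{|\setv|}\rd t$, we obtain
\[
  \sum_{\bsell\in\N_0^d}w_\bsell^p\,b^{|\bsell|}
  \,=\sum_{\setv\subseteq\{1:d\}}(|\setv|!)^p\prod_{k\in\setv}(\rho\,\gamma_k^p)
  \,\le\,\int_0^\infty e^{-t}\prod_{k=1}^d\big(1+\rho\,\gamma_k^p\,t\big)\rd t
  \,\le\,C^p\;.
\]
To see that $C$ is finite, choose $j_0$ with
$\alpha\rho\sum_{j>j_0}\beta_j^p\le1/2$. The factors with $j>j_0$ in
\eqref{eq:C} have product at most $e^{t/2}$, so the integrand is bounded by
a polynomial times $e^{-t/2}$.
\end{proof}

\subsection{Component-by-component algorithm}\label{sec:alg}

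\begin{proof}[Proof of the cost bound in Theorem~\ref{thm:main}]
Define
\[
  \omega(z)\,:=\,\sum_{\ell=1}^m b^{-\alpha(\ell-1)}\chi_\ell(z)\;,
  \qquad
  U_{k,a}(n)\,:=\sum_{\substack{\setu\subseteq\{1:k\}\\|\setu|=a}}\,
  \prod_{i\in\setu}\gamma_i\,\omega(nq_i)\;.
\]
The value $\omega(z)$ depends only on $\deg z$, so $\omega$ can be tabulated
in $\calO(mN)$ operations. The support of $\bsell\in\Lambda_k$ is
$\setu\cup\{k\}$ with $\setu\subseteq\{1:k-1\}$ and $|\setu|\le m-1$, and
the nonzero entries range independently over $\{1:m\}$. Substituting
\eqref{eq:w} and \eqref{eq:r} in \eqref{eq:theta} and summing over these
entries gives
\[
  \theta_k\,=\,\frac{\gamma_k}{N}\sum_{n\in\F}
  \bigg(\omega(nq_k)-\sum_{\ell=1}^mb^{-\alpha(\ell-1)}\bigg)W_k(n)\;,
  \qquad W_k(n)\,:=\,\sum_{a=0}^{m-1}(a+1)!\,U_{k-1,a}(n)\;.
\]
Neither $W_k$ nor the term with $n=0$ depends on $q_k$. It thus suffices to
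minimize $\sum_{n\in\F^*}\omega(nq_k)W_k(n)$. For $q_k=\zeta^h$ this sum
equals
\[
  \sum_{i=0}^{N-2}\omega(\zeta^{i+h})\,W_k(\zeta^i)\;.
\]
This is a cyclic correlation of length $N-1$, and the fast Fourier transform
yields it for all $h$ in $\calO(N\log N)$ operations. After $q_k$ has been
chosen, we update
\[
  U_{k,a}(n)\,=\,U_{k-1,a}(n)+\gamma_k\,\omega(nq_k)\,U_{k-1,a-1}(n)\;,
  \qquad a\in\{1:m-1\}\;,
\]
where $U_{k,0}=1$, and $U_{0,a}=0$ for $a\ge1$. This update and the
computation of $W_{k+1}$ take $\calO(mN)$ operations. Since $m\le\log_2N$,
each of the $\alpha s$ steps costs $\calO(N\log N)$ operations.
\end{proof}

Pseudocode~\ref{alg:cbc} lists the steps. All vectors in it are indexed by
$n\in\F^*$, and $\calO(N\log N)$ numbers are stored besides the generating
vector.

\begin{algorithm}[ht]
\caption{(Fast CBC construction)}\label{alg:cbc}
\small
\begin{algorithmic}
  \State $U_0:=1$, and $U_a:=0$ for $a=1,\ldots,m-1$
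  \For{$k$ from $1$ to $\alpha s$}
    \State $W:=\sum_{a=0}^{m-1}(a+1)!\,U_a$
    \State $q_k:=\operatorname{argmin}_{q\in\F^*}\sum_{n\in\F^*}\omega(nq)\,W(n)$
    \Comment{by FFT}
    \For{$a$ from $m-1$ down to $1$}
      \State $U_a(n):=U_a(n)+\beta_{\lceil k/\alpha\rceil}\,\omega(nq_k)\,U_{a-1}(n)$
      for all $n\in\F^*$
    \EndFor
  \EndFor
\end{algorithmic}
\end{algorithm}

\section{QMC error bound for parametric operator equations}\label{sec:pde}

We close with the application for which the theorem was designed. Let $\cX$
and $\cY$ be real Banach spaces, and let $A_j:\cX\to\cY'$, $j\ge0$, be
bounded linear operators with $\sum_{j\ge1}\|A_j\|^p<\infty$ for some
$p\in(0,1]$. Put $A(\bsy):=A_0+\sum_{j=1}^s(y_j-\tfrac12)A_j$ for
$\bsy\in[0,1]^s$. Let $\cX^h\subset\cX$ and $\cY^h\subset\cY$ have the same
finite dimension, and assume the discrete inf-sup condition on
$\cX^h\times\cY^h$ with a constant $\bar\mu>0$ independent of $\bsy$, $s$
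and $h$. The Petrov-Galerkin solution operator $S(\bsy):\cY'\to\cX^h$ for
$A(\bsy)$ then has norm at most $1/\bar\mu$.

\begin{corollary}
For $f\in\cY'$ and $G\in\cX'$, let $u^h_s(\bsy):=S(\bsy)f$. The rule of
Theorem~\ref{thm:main} with $\beta_j:=\|A_j\|/\bar\mu$ satisfies
\[
  |I_s(G(u^h_s))-Q_{N,s}(G(u^h_s))|
  \,\le\,\frac{C}{\bar\mu}\,\|f\|_{\cY'}\,\|G\|_{\cX'}\,N^{-1/p}\;,
\]
with $C$ independent of $s$, $h$ and $N$.
\end{corollary}

\begin{proof}
We follow the induction of \cite{CDS10}. The function $u^h_s$ is smooth,
since it solves an invertible linear system whose matrix is affine in
$\bsy$. With $\bse_j$ the $j$th unit vector, differentiation of this system
gives
\[
  \partial^\bsnu u^h_s\,=\,-\sum_{j:\,\nu_j>0}\nu_j\,S(\bsy)A_j\,
  \partial^{\bsnu-\bse_j}u^h_s\;,\qquad\bsnu\ne\bszero\;.
\]
Induction on $|\bsnu|$ yields
$\|\partial^\bsnu u^h_s\|_\cX\le\bar\mu^{-1}\|f\|_{\cY'}\,|\bsnu|!\prod_j\beta_j^{\nu_j}$.
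Hence $F=G(u^h_s)$ satisfies \eqref{eq:F} with
$c=\|f\|_{\cY'}\|G\|_{\cX'}/\bar\mu$.
\end{proof}

The errors due to dimension truncation and to Petrov-Galerkin discretization
do not involve the quadrature rule. Their estimates in \cite[\S2]{DKLNS} can
therefore be added to this bound without change.

\end{document}
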